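\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}[1]{\langle #1 \rangle}

\title{Computing with Three Dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Ledrappier subshift contains a nonempty aperiodic subshift of finite type (SFT), and that it is undecidable whether a given finite set of patterns can be avoided inside it. More generally, we prove a dichotomy for all abelian group shifts on $\Z^2$. Either the shift is a sum of two parts, each periodic in one direction, and then every nonempty SFT inside it has a finite orbit; or the SFTs inside it perform arbitrary computations. It follows that emptiness of corner deterministic SFTs is undecidable for every shape that is not contained in a line. This includes the triangle, which was left open by Salo. The main construction is a hierarchy in which the Frobenius map carries information over long distances.
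\end{abstract}

\section{Introduction}

Since the work of Berger \cite{Be66}, it has been known that no algorithm decides whether a two-dimensional SFT is empty, and that a nonempty one need not have periodic points. Two kinds of extra structure are known to restore order. One is algebra: group shifts on $\Z^d$ have dense periodic points and decidable languages \cite{KiSc88}, and much else about them can be computed \cite{BeKa23}. The other is permutivity: in the totally extremally permutive (TEP) subshifts of Salo \cite{Sa20}, every locally legal convex pattern extends to a configuration. The standard example of both is the three-dot subshift of Ledrappier \cite{Le78},
\[ \{ x \in \F_2^{\Z^2} \;|\; \forall i,j: x_{i,j} + x_{i+1,j} + x_{i,j+1} = 0 \}. \]

These results concern the subshift as a whole. We ask what happens when a few more patterns are forbidden. The \emph{domino problem in $X$} is to decide, given finitely many patterns, whether some configuration of $X$ avoids them all.

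There are reasons to expect a tame answer for the Ledrappier subshift. It is the characteristic two analog of multiplication by $2$ and $3$ on the circle, where by Furstenberg's theorem \cite{Fu67} every proper closed invariant set is finite. Its configurations of low complexity are periodic \cite{KaMo19}. It also has no room for the signals used in the usual simulations of Turing machines, since a lone $1$ in a row of zeroes spreads into a Sierpi\'nski triangle. Nevertheless, we prove the following, which is a simplified form of Theorem~\ref{thm:Dichotomy}.

\begin{theorem}
\label{thm:Intro}
Let $A$ be a finite abelian group and $X \leq A^{\Z^2}$ a closed shift-invariant subgroup. Exactly one of the following holds.
\begin{itemize}
\item There are linearly independent $v_1, v_2 \in \Z^2$ such that every $x \in X$ is the sum of a configuration with period $v_1$ and one with period $v_2$. Every nonempty SFT in $X$ has a finite orbit, and the domino problem in $X$ is decidable.
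\item The domino problem in $X$ is $\Pi^0_1$-complete, and $X$ contains a nonempty SFT in which no configuration is computable or has a nonzero period.
\end{itemize}
The Ledrappier subshift is of the second kind.
\end{theorem}

In the language of cellular automata, the last sentence gives a very elementary undecidable problem.

\begin{corollary}
\label{cor:XOR}
Let $\Phi(x)_i = x_i + x_{i+1}$ on $\F_2^\Z$. It is undecidable, given a finite set of binary words, whether there is $x$ such that none of $x, \Phi(x), \Phi^2(x), \ldots$ contains any of them.
\end{corollary}

Our original motivation was a question about \emph{corner deterministic} or \emph{polygonal} SFTs \cite{FrKr20}. These are defined by allowed patterns of a shape $S$ in which each corner is determined by the other cells. For the $2 \times 2$ square, Kari and Papasoglu \cite{KaPa99} gave an aperiodic example and Lukkarila \cite{Lu09} proved emptiness undecidable. Salo \cite{Sa20} records the problem as open for other shapes, and singles out the triangle $\{(0,0),(1,0),(0,1)\}$. We know of no later progress. We settle all shapes at once, even when every cell is determined by the others. (For shapes contained in a line the problem is one-dimensional, thus decidable.)

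\begin{corollary}
\label{cor:Polygonal}
Let $S \subset \Z^2$ be finite and not contained in a line. Consider the SFTs defined by sets $\mathcal{T} \subset A^S$ of allowed patterns, over varying alphabets $A$, such that distinct patterns of $\mathcal{T}$ differ in at least two cells. Emptiness is undecidable for these SFTs, and one of them is nonempty and aperiodic.
\end{corollary}

It has long been known that Furstenberg's theorem does not carry over literally to positive characteristic. Kitchens and Schmidt \cite{KiSc92} and Einsiedler \cite{Ei04} used the Frobenius map to construct many subsystems of the Ledrappier subshift and its relatives. We use the same self-similarity. What has to be added is a way to force a hierarchy, and a computation in it, by finitely many rules.

The idea is the following. The three-dot relation holds on triangles of every side length $2^k$, so forcing one corner of such a triangle to be zero copies a symbol between the other two, however far apart they are. Moreover, the restriction of a configuration to a coset of $2^k\Z^2$ is again a configuration, and it inherits any restriction on the \emph{symbols} for free. We work with many tracks, force a periodic pattern of zeroes, and restrict the symbols so that the same pattern of zeroes is forced again on two cosets. The difficulty is that linearity spreads the contents of these cosets all over the plane, where they must not break the rules. This is handled by linear algebra over a function field.

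Self-simulation is in the spirit of \cite{DuRoSh12}, although no fixed-point program is needed here. We turn a binary tree into a grid by identifying two grandchildren of each node, a trick known from tree automata with equality constraints \cite[Chapter 4]{TATA}. Lemma~\ref{lem:Tau} is the usual derivative argument for unit equations in characteristic $p$, see \cite{Vo98}. Sums of three periodic directions need a separate argument (Section~\ref{sec:Three}), which adapts the two-prime Sudoku of Greenfeld and Tao \cite{GrTa23}.

\section{Definitions}

We have $0 \in \N$. The shift action is $(ux)_v = x_{u+v}$. A \emph{period} of $x$ is a nonzero $u$ with $ux = x$, and a subshift is \emph{aperiodic} if none of its configurations has a period. If $\Lambda \leq \Z^2$ has finite index, a \emph{$\Lambda$-SFT} is defined by forbidding the $\Lambda$-translates of finitely many patterns. If a $\Lambda$-SFT is disjoint from its translates by all $u \notin \Lambda$, then the union of its translates is an SFT, since by compactness a finite window tells the translates apart.

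A \emph{tile system} consists of a finite set $\Sigma$, a \emph{seed} $\sigma \in \Sigma$ and relations $H_0, H_1 \subset \Sigma^2$. A \emph{tiling} is a map $T : \N^2 \to \Sigma$ such that
\[ T(0,0) = \sigma, \quad (T(i,j), T(i+1,j)) \in H_0, \quad (T(i,j), T(i,j+1)) \in H_1. \]
We use the standard simulation of Turing machines in the following form \cite{Ha74}: for every effectively closed $P \subset \{0,1\}^\N$, there are a tile system and a map $\Sigma \to \{0,1\}$ which sends the set of bottom rows of tilings onto $P$.

\begin{definition}
A subshift $X$ is \emph{universal} if for every tile system there is an aperiodic SFT $Y \subset X$ and a computable shift-invariant map from $Y$ onto the set of tilings.
\end{definition}

An SFT which contains a universal subshift, or factors onto one, is clearly universal.

\begin{lemma}
\label{lem:Universal}
If $X$ is a universal SFT, then the domino problem in $X$ is $\Pi^0_1$-complete, and $X$ contains a nonempty aperiodic SFT without computable points.
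\end{lemma}

\begin{proof}
For every effectively closed $P$ we have an aperiodic SFT $Y \subset X$ and a computable shift-invariant surjection $\pi : Y \to P$. For the second claim take $P$ nonempty without computable points. For the first, let $P$ consist of the sequences whose $n$th bit is $0$ whenever the $n$th Turing machine halts. Given $n$, by compactness we can compute a window and a local rule giving $\pi(y)_n$ for $y \in Y$. Since $\pi$ is shift-invariant, $\{y \in Y \;|\; \pi(y)_n = 1\}$ is an SFT whose forbidden patterns can be computed from $n$. It is nonempty if and only if the machine does not halt.
\end{proof}

We recall the description of group shifts by modules \cite{Sc95}. Let $\RR = \Z[z_1^{\pm 1}, z_2^{\pm 1}]$, and write $z^v$ for the monomial with exponent $v \in \Z^2$. For a finitely generated $\RR$-module $M$ of finite exponent, the character group $X_M$ is an SFT, and every abelian group shift is of this form. Quotient modules give subshifts and submodules give factors. If $pM = 0$ for a prime number $p$, then $X_M = \Hom(M, \F_p)$. For $f \in \F_p[z_1^{\pm 1}, z_2^{\pm 1}]$, the module $\RR/(p,f)$ gives
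\[ X_f = \Big\{x \in \F_p^{\Z^2} \;\Big|\; \forall u: \sum_v f_v x_{u+v} = 0 \Big\}. \]

The \emph{support} of $M$ is the set of prime ideals containing its annihilator. Let $\pp$ be such a prime, with $\RR/\pp$ of Krull dimension one. We say $\pp$ is \emph{straight} if it contains $z^v - 1$ for some $v \neq 0$, and \emph{curved} otherwise. In the straight case the line through $v$ is unique, as $\RR/\pp$ is infinite, and we call it the \emph{direction} of $\pp$.

\section{Frobenius and wires}

In this section and the next, the lattice is a multiplicative subgroup $\Gamma$ of a field $K$. We write $K^n$ and $\Gamma^n$ for the sets of $n$th powers. A \emph{circuit} is a minimal linearly dependent set.

\begin{definition}
A \emph{frame} consists of a function field $K$ in one variable, with finite field of constants $F$ of characteristic $p$, and a subgroup $\Gamma \cong \Z^2$ of $K^\times$ which generates $K$ over $F$, such that
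\begin{itemize}
\item[(F1)] $\Gamma \cap K^p = \Gamma^p$, and
\item[(F2)] any two distinct elements of $\Gamma$ belong to a common circuit over $F$ contained in $\Gamma$.
\end{itemize}
\end{definition}

Fix a frame and generators $t_1, t_2$ of $\Gamma$. Elements of $\Gamma$ are called \emph{cells}. Let $R = F[\Gamma] \subset K$. For a finite $F$-vector space $V$, let $\Omega_V$ be the set of $F$-linear maps $R \to V$. Restricting these maps to $\Gamma$, we see $\Omega_V$ as an SFT on $\Gamma$. The numbers $q, m, Q$ are always powers of $|F|$. Iterating (F1) gives $\Gamma \cap K^q = \Gamma^q$.

\begin{example}
Take $K = \F_2(t)$, $t_1 = t$ and $t_2 = 1+t$. Then $\Omega_{\F_2}$ is the Ledrappier subshift. The set $\{1, t_1, t_2\}$ is a circuit, and so is $\{1, t_1^q, t_2^q\}$. Thus $x(t_2^q) = 0$ implies $x(1) = x(t_1^q)$. This is the simplest case of what we call a wire.
\end{example}

\subsection{Decimations}

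\begin{lemma}
\label{lem:Independence}
\begin{itemize}
\item[(a)] A finite $F$-independent subset of $K$ is $K^q$-independent for all large $q$.
\item[(b)] If $B$ is $K^m$-independent and $B_b$ is $K^q$-independent for each $b \in B$, then the elements $bc^m$ with $b \in B$, $c \in B_b$ are $K^{mq}$-independent.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, take a minimal subset that is dependent over every $K^q$. For large $q$ its proper subsets are independent, so it satisfies a unique $K^q$-linear relation with first coefficient $1$. This relation does not depend on $q$, so its coefficients lie in $\bigcap_q K^q = F$, a contradiction. Item (b) follows from the tower $K^{mq} \subset K^m \subset K$.
\end{proof}

Given $Q$, the \emph{decimation} of $x \in \Omega_V$ at a cell $u$ is
\[ x^u \in \Omega_V, \qquad x^u(r) = x(u r^Q). \]
This is the restriction of $x$ to the coset $u\Gamma^Q$, rescaled. It lies in $\Omega_V$ because $r \mapsto r^Q$ is $F$-linear. Any $F$-linear relation between cells holds also between the decimations at these cells.

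Fix a quotient map $\chi : R \to E$ onto a finite field. As a configuration, $\chi$ is nonzero in every cell. Let $D$ be the direct sum of copies of $E$ indexed by $\Gamma/\Gamma^Q$.

\begin{lemma}
\label{lem:Extension}
Let $V$ be a nonzero finite direct sum of copies of $D$. Let $u_1, \ldots, u_n$ be $K^Q$-independent cells and $y_1, \ldots, y_n \in \Omega_V$. Then there is $x \in \Omega_V$ such that $x^{u_i} = y_i$ for all $i$, and $x(\gamma) \neq 0$ for every cell $\gamma$ outside the $K^Q$-span of the $u_i$.
\end{lemma}

\begin{proof}
The map $(r_1, \ldots, r_n) \mapsto \sum u_i r_i^Q$ into $R$ is $F$-linear and injective, and linear maps extend from subspaces. Thus decimations at independent cells can be prescribed freely. We do this separately in each copy of $E$. In a copy indexed by $\gamma\Gamma^Q$, where $\gamma$ is outside the span, we also prescribe the decimation at $\gamma$ to be $\chi$.
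\end{proof}

\subsection{The cube}

We need cells that can be connected to each other, but whose span contains no further cells.

\begin{lemma}
\label{lem:Tau}
There is $\tau \in \Gamma \setminus \Gamma^p$ such that for all large $q$, no element $a^q + b^q \tau$ with $a, b \in K^\times$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\partial$ be a derivation of $K$ with kernel $K^p$, and let $\ell(\gamma) = \partial\gamma/\gamma$. The set $\ell(\Gamma)$ is finite, and $\ell(\tau) \neq 0$ for $\tau \in \Gamma \setminus \Gamma^p$ by (F1). Let $\Theta$ be the finite set of ratios of nonzero elements of $\ell(\Gamma)$, with $1$ removed. Choose $\tau \in \Gamma \setminus \Gamma^p$ so that $\tau(1-\theta)/\theta \notin F$ for all $\theta \in \Theta$. For large $q$, none of these finitely many elements is in $K^q$.

Suppose $\gamma = a^q + b^q\tau \in \Gamma$ with $a, b \neq 0$. Then $\gamma \ell(\gamma) = b^q \tau \ell(\tau)$, so $\theta = b^q\tau/\gamma$ is in $\Theta$. But $\tau(1-\theta)/\theta = (a/b)^q$.
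\end{proof}

For each $t \in \{\tau, t_1, t_2\}$ use (F2) to fix a circuit $\{1, t\} \sqcup Z_t$. Fix $q$ so large that Lemma~\ref{lem:Tau} applies and all proper subsets of these three circuits are $K^q$-independent. From now on,
\[ m = q^3, \qquad Q = q^4. \]

Given a cell $u$, one of these $t$, and $k \in \{1, q, q^2, q^3\}$, we have an \emph{edge} with \emph{ends} $u$ and $ut^k$, whose \emph{wire} is the set $uZ_t^k$. The ends and the wire form a circuit. Thus:
\begin{equation}
\label{eq:Wire}
\text{if $x$ vanishes on $uZ_t^k\,\Gamma^Q$, then $x^{ut^k}$ is a nonzero scalar multiple of $x^u$.}
\end{equation}

The \emph{cube} has the eight vertices $\tau^{\epsilon_1 + \epsilon_2 q + \epsilon_3 q^2}$ with $\epsilon_i \in \{0,1\}$. They are distinct modulo $\Gamma^m$. Two vertices differing only in the digit $\epsilon_i$ are joined by the edge with $t = \tau$ and $k = q^{i-1}$. The opposite vertices
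\[ h_0 = 1, \qquad h_1 = \tau^{1+q+q^2} \]
are the \emph{holes}. Let $r_{\ell,i}$ be the neighbor of $h_\ell$ obtained by changing digit $i$. The six vertices $r_{\ell,i}$ form a hexagon. Put $g = r_{0,3}$. For $s = 1, 2$, join $g$ to $gt_s^Q$ by the path of \emph{relay edges} with ends $gt_s^{jm}$ and $gt_s^{(j+1)m}$, where $0 \leq j < q$.

The \emph{network} $\NN$ is the graph formed by all $\Gamma^Q$-translates of the hexagon edges and the relay edges. It is connected. Its vertex set is a finite union of cosets of $\Gamma^Q$, which we call \emph{gates}. Each vertex of $\NN$ is congruent modulo $\Gamma^m$ to a unique $r_{\ell,i}$, and we call $i$ the \emph{index} of the vertex and of its gate.

Let $W_i$ be the union of the wires of the two edges $h_0 r_{0,i}$ and $h_1 r_{1,i}$, and let $I_i = \{h_0, h_1\} \cup W_i$.

\begin{lemma}
\label{lem:Cube}
\begin{itemize}
\item[(a)] If $u$ is a vertex of $\NN$ whose index is not $i$, then $I_i \sqcup \{u\}$ is $K^Q$-independent. If $u$ is an end of an edge of $\NN$ with wire $Z$, and neither end has index $i$, then $I_i \sqcup \{u\} \sqcup Z$ is $K^Q$-independent.
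\item[(b)] Let $u$ be a vertex of $\NN$, and $j, k$ the two indices other than its own. A cell which is in the $K^Q$-spans of both $I_j \cup \{u\}$ and $I_k \cup \{u\}$ lies in $\{h_0, h_1, u\}\Gamma^Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Translating by $\Gamma^Q$ changes nothing, so we consider untranslated edges and vertices. Let $B$ be the circuit $\{1,\tau\} \cup Z_\tau$ with one element of $Z_\tau$ removed. By Lemma~\ref{lem:Independence}(b), the products $b_1 b_2^q b_3^{q^2}$ with $b_i \in B$ are $K^m$-independent. Call them \emph{basic}. For an edge of the cube, one end together with the wire is an $F$-basis of a space which also has a basis of basic elements. This basis consists of the two ends and of elements that belong to no other edge. In particular $I_i$ is an $F$-basis of the span of a set $B_i$ of basic elements, whose only cube vertices are $h_0, h_1, r_{0,i}, r_{1,i}$.

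For (a), a hexagon edge with no end of index $i$ uses no element of $B_i$, so we even have independence over $K^m$. Otherwise the added cells lie in $vK^m$ for a cube vertex $v \notin B_i$, and they are $K^Q$-independent by the choice of $q$. Since $vK^m$ meets the $K^m$-span of $B_i$ trivially, (a) follows.

For (b), the set $B_j \cup B_k \cup \{u\}$ is $K^Q$-independent in the same way, and $B_j \cap B_k = \{h_0, h_1\}$. So the cell can be written $\gamma = \sum_{w \in P} c_w^Q w$ with $P \subset \{h_0, h_1, u\}$ and all $c_w \neq 0$. If $|P| = 1$, we are done by (F1). Otherwise, the elements of $P$ are congruent modulo $\Gamma^m$ to distinct cube vertices. Let $d$ be the first digit in which these vertices do not all agree. Divide $\gamma$ by the common power of $\tau$ given by the earlier digits. The result is in $\Gamma \cap K^{q^{d-1}}$, so its $q^{d-1}$th root is in $\Gamma$. Collecting terms according to digit $d$, this root has the form $a^q + b^q\tau$, and $a, b \neq 0$ because $P$ is independent. This contradicts Lemma~\ref{lem:Tau}.
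\end{proof}

\section{Curved primes}

We first prove universality with many tracks available. We return to the original group shift in Section~\ref{sec:OneTrack}.

\begin{theorem}
\label{thm:Frame}
For every frame and every tile system there are a finite $F$-vector space $V'$, an aperiodic SFT $W \subset \Omega_{V'}$, and a computable $\Gamma$-invariant map from $W$ onto the set of tilings.
\end{theorem}

\subsection{Channels and tests}

Let $V$ be the direct sum of copies of $D$ indexed by $\Sigma \times \Gamma/\Gamma^Q$. The \emph{reading} $[y]$ of $y \in V$ is the pair $(\lambda, u)$ if the component of $y$ with this index is its only zero component. If there is no such pair, $[y] = \bot$. We call $\lambda$ the \emph{label} and $u$ the \emph{time}, and write cells for their cosets when they are used as times. Readings are invariant under nonzero scalars.

For each $\lambda \in \Sigma$ there is a \emph{clock} $\theta_\lambda \in \Omega_V$ with $[\theta_\lambda(\gamma)] = (\lambda, \gamma)$ for all cells $\gamma$. Indeed, by Lemma~\ref{lem:Extension} and (F1), the component $(\lambda, u)$ can be made to vanish exactly on $u\Gamma^Q$, and the components with other labels nowhere.

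Our configurations have one track $x_c \in \Omega_V$ for each $c$ in a finite set $C$ of \emph{channels}. Each channel has an \emph{index} in $\{1,2,3\}$, an \emph{anchor} $u_c$, which is a vertex of $\NN$, and a finite \emph{zero set} $Z_c \subset \Gamma$. There are three kinds of channels.
\begin{itemize}
\item The \emph{main channel} $\kappa$ has index $1$, anchor $g$ and zero set $W_1$.
\item Each gate has two \emph{markers}, whose indices are the two indices other than that of the gate. The marker $c$ of index $i$ has an anchor $u_c$ in the gate, and $Z_c = W_i \cup \{u_c\}$.
\item A \emph{cable} from $u$ to $u'$ is obtained by choosing a path $u = u_0, \ldots, u_n = u'$ in $\NN$ and adding new channels $c_1, \ldots, c_n$, called \emph{links}. The link $c_k$ has an index $i$ different from those of $u_{k-1}$ and $u_k$. Its anchor is $u_{k-1}$, and its zero set is $W_i$ together with the wire of the edge $u_{k-1}u_k$. We put $c_0 = \kappa$, and call $c_n$ the \emph{output} of the cable.
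\end{itemize}
We lay the following cables, named after their outputs:
\[ \begin{array}{ll}
\eta_{\ell,i} \text{ from $g$ to $r_{\ell,i}$ (all $\ell, i$)}, & \varphi_s \text{ from $gt_s^Q$ to $g$ ($s = 1,2$)}, \\[2pt]
\psi \text{ from $r_{0,1}$ to $r_{1,1}$}, & \psi' \text{ from $r_{0,1}h_1^Q$ to $r_{1,1}$}.
\end{array} \]
By Lemma~\ref{lem:Cube}(a), the set $\{h_0, h_1, u_c\} \cup Z_c$ is $K^Q$-independent for every channel $c$.

A configuration $x = (x_c)_{c \in C}$ is \emph{laid out} if each $x_c$ vanishes on $Z_c\Gamma^Q$. In that case, by \eqref{eq:Wire},
\begin{equation}
\label{eq:Read}
\text{$x_c^{r_{\ell,i}}$ is a nonzero scalar multiple of $x_c^{h_\ell}$ whenever $c$ has index $i$.}
\end{equation}

Each gate has a list of \emph{tests}, which are conditions on a single symbol $y = (y_c)_{c \in C}$.
\begin{itemize}
\item[(T1)] For each link $c_k$ of a cable, the gate of its anchor tests that $[y_{c_k}] = [y_{c_{k-1}}]$.
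\item[(T2)] The gate of $g$ tests that $[y_\kappa]$ is some pair $(\lambda, u)$, and that $[y_{\varphi_s}] = (\lambda, t_s u)$ for $s = 1, 2$.
\item[(T3)] The gate of $r_{\ell,i}$ tests that if $[y_{\eta_{\ell,i}}]$ has its time in $Z_c\Gamma^Q$, where $c$ is a channel of index $i$, then $y_c = 0$.
\item[(T4)] The gate of $r_{\ell,1}$ tests that if $[y_{\eta_{\ell,1}}] = (\lambda, g)$, then $[y_\kappa]$ has a label $\lambda'$ with $(\lambda, \lambda') \in H_\ell$.
\item[(T5)] The gate of $r_{1,1}$ tests that if $[y_{\eta_{1,1}}]$ has time $g$, then $[y_\kappa]$ and $[y_\psi]$ have the same time, and that if it has time $1$, then $[y_\kappa] = [y_{\psi'}]$.
\end{itemize}
A symbol is \emph{allowed} if it passes the tests of every gate both of whose markers are zero in it. This condition makes no reference to the position of the symbol. A \emph{node} is a laid out configuration all of whose symbols are allowed.

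\subsection{From a node to a tiling}

Let $x$ be a node. The markers of a gate vanish on that gate, so its tests are passed in all of its cells. By (T1) and \eqref{eq:Wire}, the output $c$ of a cable from $u$ to $u'$ satisfies
\begin{equation}
\label{eq:Cable}
[x_c^{u'}(\delta)] = [x_\kappa^{u}(\delta)] \quad \text{for all } \delta \in \Gamma.
\end{equation}
Apply this to the $\varphi_s$ and use (T2). We find that there are a \emph{label} $\lambda(x) \in \Sigma$ and a \emph{phase} $a = a(x)$ such that
\begin{equation}
\label{eq:Clock}
[x_\kappa^g(\delta)] = (\lambda(x), \delta a^{-1}) \quad \text{for all } \delta \in \Gamma.
\end{equation}
We take the phase in a fixed transversal of $\Gamma/\Gamma^Q$ containing $1$. The \emph{children} of $x$ are
\[ x\ch{\ell}(\delta) = x^{h_\ell}(a\delta), \qquad \ell = 0, 1. \]

\begin{lemma}
\label{lem:Sound}
The children of a node $x$ are nodes, and $(\lambda(x), \lambda(x\ch{\ell})) \in H_\ell$. The label of the descendant $x\ch{w}$, for $w \in \{0,1\}^*$, depends only on $x$ and on the numbers of zeroes and ones in $w$.
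\end{lemma}

\begin{proof}
Every symbol of a child is a symbol of $x$, thus allowed. By \eqref{eq:Cable} and \eqref{eq:Clock}, the channel $\eta_{\ell,i}$ reads $(\lambda(x), \delta)$ in the cell $r_{\ell,i}(a\delta)^Q$. By \eqref{eq:Read}, a channel $c$ of index $i$ contains a nonzero scalar multiple of $x\ch{\ell}_c(\delta)$ in this cell. So (T3) says that $x\ch{\ell}$ is laid out. Taking $\delta \in g\Gamma^Q$, we see that (T4) gives the claim about $H_\ell$.

In the cell $r_{1,1}(a\delta)^Q$, the channels $\kappa$, $\psi$ and $\psi'$ have the same readings as
\[ x\ch{1}_\kappa(\delta), \qquad x\ch{0}_\kappa(\delta), \qquad x\ch{0}_\kappa(h_1\delta) \]
respectively. The first half of (T5) therefore says that the two children have the same phase. The second half says that
\[ [x\ch{1}_\kappa(h_0\delta^Q)] = [x\ch{0}_\kappa(h_1\delta^Q)] \quad \text{for all } \delta \in \Gamma. \]
Together, these show that the main channels of $x\ch{10}$ and $x\ch{01}$ have the same reading in every cell.

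The readings of the main channel of a node determine its label, its phase, and the readings of the main channels of its children. So $\lambda(x\ch{10w'}) = \lambda(x\ch{01w'})$ for all $w'$. Applying this to all descendants of $x$ proves the last claim.
\end{proof}

Thus a node with label $\sigma$ gives a tiling
\[ T_x(i,j) = \lambda(x\ch{0^i1^j}), \]
which is computable from $x$. Shifting a node by $\varepsilon^Q$ preserves its label, and shifts each child by an element of $\Gamma^Q$. By induction, $T_x$ is invariant under $\Gamma^Q$.

If a node is fixed by $\varepsilon^Q$, then $\varepsilon \in \Gamma^Q$ by \eqref{eq:Clock}, and its children are fixed by $\varepsilon$. By induction $\varepsilon \in \Gamma^{Q^n}$ for all $n$, so $\varepsilon = 1$. Hence a node has no period in $\Gamma^Q$.

\subsection{From a tiling to a node}

\begin{lemma}
\label{lem:Complete}
Every tiling $T$ equals $T_x$ for some node $x$.
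\end{lemma}

\begin{proof}
Let $\lambda \in \Sigma$, and let $y, y'$ be any elements of $(\Omega_V)^C$. Say that $x$ \emph{extends} $(\lambda, y, y')$ if
\begin{itemize}
\item $x$ is laid out, $x^{h_0} = y$ and $x^{h_1} = y'$,
\item $x_\kappa^g = \theta_\lambda$,
\item $x_{c_k}^u = x_{c_{k-1}}^u$ for each link $c_k$ with anchor $u$, and
\item each marker $c$ is nonzero in all cells outside the $K^Q$-span of $\{h_0, h_1\} \cup Z_c$.
\end{itemize}
In each channel $c$ we are prescribing decimations at the independent cells $\{h_0, h_1, u_c\} \cup Z_c$. So an extension exists by Lemma~\ref{lem:Extension}: choose $x_\kappa$ first, then the links of each cable in order, then the markers.

We can therefore choose configurations $x[i,j]$ for $i + j \leq n$, starting from arbitrary ones with $i+j = n$, so that
\[ x[i,j] \text{ extends } (T(i,j),\; x[i+1,j],\; x[i,j+1]) \]
whenever $i + j < n$. Extension is a closed relation, so by compactness there is such a family indexed by all of $\N^2$.

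We claim that the symbol of $x[i,j]$ in any cell $\gamma \notin \{h_0, h_1\}\Gamma^Q$ is allowed. By Lemma~\ref{lem:Cube}(b), both markers of a gate can vanish in $\gamma$ only if $\gamma$ belongs to that gate. So we only need each gate to pass its tests in its own cells. Test (T1) holds by construction, so \eqref{eq:Cable} holds, and (T2) follows. Test (T3) holds because $x[i+1,j]$ and $x[i,j+1]$ are laid out, and (T4) holds because $T$ is a tiling. The first half of (T5) holds because the clocks $\theta_\lambda$ all show the same time. The second half holds because
\[ x[i+1,j]^{h_1} = x[i+1,j+1] = x[i,j+1]^{h_0}. \]
This proves the claim.

In a cell $h_\ell \delta^Q$, the symbol of $x[i,j]$ is that of $x[i+1,j]$ or $x[i,j+1]$ in the cell $\delta$. Since the holes are powers of $\tau$, a cell of $x[0,0]$ whose symbol is not allowed must lie in $\tau^{\Z}\Gamma^{Q^n}$ for every $n$. All such cells are in the kernel of a nonzero homomorphism $\phi : \Gamma \to \Z$ with $\phi(\tau) = 0$. Choose $\gamma_n \in \Gamma^{Q^n}$ with $\phi(\gamma_n) \to \infty$, and let $x$ be a limit point of the shifts of $x[0,0]$ by the $\gamma_n$. Then $x$ is a node.

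The readings which give the labels and phases at depth $d$ are invariant under $\Gamma^{Q^{d+2}}$ in $x[0,0]$, so they are the same in $x$. By induction on the depth, all descendants of $x$ have phase $1$, and $T_x = T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Frame}]
Add one more track in $\Omega_V$, and require that for some $a \in \Gamma$ it reads $(\sigma, \gamma a^{-1})$ in every cell $\gamma$. This is a local condition, satisfied by the shifts of $\theta_\sigma$. Require also that the remaining tracks, shifted by $a$, form a node with label $\sigma$. This is local too, since the new track shows the position modulo $\Gamma^Q$. Let $W$ be the resulting SFT, and map each configuration to the tiling of its node. This map is computable and invariant, and it is onto by Lemma~\ref{lem:Complete}. A period would lie in $\Gamma^Q$ because of the new track, and nodes have no such periods.
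\end{proof}

\subsection{Back to the original group shift}
\label{sec:OneTrack}

\begin{theorem}
\label{thm:Curved}
If the support of $M$ contains a curved prime, then $X_M$ is universal.
\end{theorem}

\begin{proof}
Let $\pp$ be the prime, $R_1 = \RR/\pp$, and $K_1$ the fraction field of $R_1$, of characteristic $p$. We identify $\Z^2$ with its image $\Gamma_1 \leq K_1^\times$. By Nakayama's lemma $M \otimes K_1 \neq 0$, so $M$ has a quotient $J$ which is a nonzero $R_1$-submodule of $K_1$. It suffices to show that $X_J$ is universal.

\smallskip
\emph{Finding a frame.} Let $F$ be the field of constants of $K_1$, and let $\Gamma'$ be the group of elements of $K_1^\times$ having some $p^j$th power in $\Gamma_1$. It is torsion-free, and the divisors of its elements are supported on a fixed finite set of places. So it is finitely generated, and $\Gamma' \cong \Z^2$.

Being equal or lying in a common circuit over $F$ is an equivalence relation on $\Gamma'$ \cite[Section 4.1]{Ox11}. It is invariant under translations, so its classes are the cosets of a subgroup $\Gamma$. Circuits exist because $K_1$ has transcendence degree one, and a circuit cannot lie in a cyclic group, so $\Gamma \cong \Z^2$. Let $K = F(\Gamma)$. The ring $F[\Gamma']$ is the direct sum of the spans of the cosets of $\Gamma$, which implies $\Gamma' \cap K = \Gamma$. In particular,
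\begin{equation}
\label{eq:Saturated}
\text{if $\delta \in K$ and $\delta^{p^j} \in \Gamma'$, then $\delta \in \Gamma$.}
\end{equation}
So $(K, \Gamma)$ is a frame. Given a tile system, take $W \subset \Omega_{V'}$ from Theorem~\ref{thm:Frame}. We can write $\Omega_{V'} = \Hom(M', \F_p)$, where $M'$ is a direct sum of copies of $F[\Gamma]$. This is a finitely generated torsion-free module over the subring $\F_p[\Gamma]$ of $K$. Let $r$ be its rank.

\smallskip
\emph{Making room.} Choose a power $n > 2r+1$ of $p$ such that $\Lambda = \Gamma^n \leq \Gamma_1$. Let $A = \F_p[\Lambda]$, with fraction field $L \subset K^n$. Raising to the $n$th power identifies $\Gamma$ with $\Lambda$, and makes $M'$ an $A$-module of rank $r$. We have $n \leq [K_1 : L] < \infty$, and $\Gamma_1 \cap L = \Lambda$ by \eqref{eq:Saturated}.

We claim that there is an $L$-subspace $U \subset K_1$ of dimension $r+1$ such that $U \cap \gamma U = 0$ for all $\gamma \in \Gamma_1 \setminus \Lambda$. Only the finitely many cosets of $\Lambda$ matter. Suppose we have such a $U$ of dimension at most $r$. We can add a vector $w$ to it unless $(\alpha + \beta\gamma)w \in U + \gamma U$ for some $\gamma$ and some nonzero pair $(\alpha, \beta)$ of elements of $L$. For each $\gamma$, these $w$ are parametrized rationally by at most $2r+1$ elements of $L$, so they lie in a proper Zariski closed subset of the $L$-vector space $K_1$. Since $L$ is infinite, a suitable $w$ exists.

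Fix a nonzero $L$-linear form $\mu$ on $K_1$. Let $N$ be the orthogonal complement of $U$ for the pairing $(a,b) \mapsto \mu(ab)$. It has codimension $r+1$, and $N + \gamma N = K_1$ for all $\gamma \in \Gamma_1 \setminus \Lambda$. Put $N_0 = N \cap J$, and let $H \subset X_J$ be the $\Lambda$-SFT of characters vanishing on $N_0$.

The $A$-module $J$ is finitely generated and spans $K_1$ over $L$. So we can embed $M' \oplus A$ in $J$ so that it meets $N_0$ trivially. Restriction of characters then gives a surjective $\Lambda$-equivariant block map
\[ \rho : H \to \Omega_{V'} \times \Hom(A, \F_p). \]

\smallskip
\emph{Recognizing the phase.} For $\gamma \in \Gamma_1 \setminus \Lambda$, the $A$-module $J/(N_0 + \gamma N_0)$ is finitely generated and torsion, thus finite. Hence only finitely many configurations of $H$ lie in a translate of $H$ by an element outside $\Lambda$. The ring $A$ has infinitely many maximal ideals, so $\Hom(A, \F_p)$ has infinitely many finite $\Lambda$-orbits. Choose one, $O$, which avoids the images of these finitely many configurations.

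Then $Y_0 = \rho^{-1}(W \times O)$ is a $\Lambda$-SFT which maps onto $W$ and is disjoint from its translates by $\Gamma_1 \setminus \Lambda$. The union $Y$ of its translates is an SFT in $X_J$. Given a point of $Y$, shift it into $Y_0$, map it to $W$, and take its tiling. This is a computable invariant surjection. A period of a point of $Y$ would lie in $\Lambda$ and give a period of a point of $W$, so $Y$ is aperiodic.
\end{proof}

\section{Straight primes}

\subsection{Two directions}

\begin{proposition}
\label{prop:Two}
Suppose $v_1, v_2 \in \Z^2$ are linearly independent, and every minimal prime in the support of $M$ is maximal, or straight with direction $v_1$ or $v_2$. Then for some $n > 0$, every $x \in X_M$ is a sum $x_1 + x_2$ where $x_s$ has period $nv_s$.

In any group shift with such decompositions, every nonempty SFT has a finite orbit, and the domino problem is decidable.
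\end{proposition}

\begin{proof}
By primary decomposition, $M$ embeds in a finite direct sum of its quotients, each killed by some $(z^{kv_s} - 1)^j$. Let $e$ be the exponent of $M$. The ring $(\Z/e\Z)[t]/(t-1)^j$ is finite, so each of these quotients is killed by some $z^{nv_s} - 1$. Dualizing gives the first claim.

Let $x = x_1 + x_2$ belong to an SFT $Y$, and let $\Lambda = n\Z v_1 + n\Z v_2$. Let $B$ be a finite set whose $\Lambda$-translates contain every translate of a window defining $Y$. Two translates of $x_1$ by multiples of $nv_2$ agree on a wide strip around $\mathbb{R}v_1$. Repeating the part between them gives $x_1'$ with finite orbit, whose patterns on $\Lambda$-translates of $B$ all occur in $x_1$ on such translates. Construct $x_2'$ in the same way. The pattern of $x_1$ on $B + inv_1 + jnv_2$ depends only on $j$, and that of $x_2$ only on $i$. So all patterns of $x_1' + x_2'$ on $\Lambda$-translates of $B$ occur in $x$, and $x_1' + x_2' \in Y$.

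Decidability follows by searching in parallel for a finite orbit and for a square that cannot be filled.
\end{proof}

\subsection{Three directions}
\label{sec:Three}

Let $p \in \{5,7\}$. For a nonzero $p$-adic integer $n$, let $\nu_p(n)$ be its valuation and $\omega_p(n) = p^{-\nu_p(n)} n \bmod p^2$. Define
\[ \mathcal{T}_p = \{ (\omega_p(n_1), \omega_p(n_2), \omega_p(n_3)) \;|\; n_1, n_2, n_3 \neq 0,\; n_1 + n_2 + n_3 = 0 \}. \]
Two residues are \emph{opposite} if their sum is divisible by $p$. A triple $(A_1, A_2, A_3) \in \mathcal{T}_p$ is \emph{flat} if no two entries are opposite. It is a \emph{step} if $A_1, A_3$ is the only opposite pair and $A_1 + A_3 \neq 0$.

Either the $n_s$ have equal valuations and no two entries are opposite, or the two smallest valuations are equal and the corresponding entries are opposite. Therefore:
\begin{itemize}
\item a flat triple comes only from $n_s$ of equal valuation, and satisfies $A_1 + A_2 + A_3 = 0$;
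\item a step comes only from $n_s$ with $\nu_p(n_2) - 1 = \nu_p(n_1) = \nu_p(n_3)$, and satisfies $A_1 + pA_2 + A_3 = 0$.
\end{itemize}

\begin{lemma}
\label{lem:Digits}
Let $a_1, a_2, a_3 : \Z \to (\Z/p^2\Z)^\times$ satisfy $(a_1(n_1), a_2(n_2), a_3(n_3)) \in \mathcal{T}_p$ whenever $n_1 + n_2 + n_3 = 0$. Suppose that for some integers $\beta_s$ with sum zero, $a_s(n) = n - \beta_s$ whenever $p \nmid n - \beta_s$. Then there are $p$-adic integers $\alpha_s \equiv \beta_s \bmod p^2$ with sum zero, and residues $\varrho_k \equiv 1 \bmod p$, such that
\[ a_s(n) = \varrho_k \, \omega_p(n - \alpha_s) \quad \text{whenever } \nu_p(n - \alpha_s) = k. \]
The $\alpha_s$ are unique and computable from the sequences, and no $a_s$ is periodic.
\end{lemma}

\begin{proof}
Suppose the formula holds for valuations up to $k$, with integers $\alpha_s$ of sum zero. Only their residues modulo $p^{k+2}$ matter. After translating the sequences we may assume $\alpha_s = 0$. Below, a unit is an integer prime to $p$.

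Let $n$ be a unit and $b = a_2(p^{k+1}n)$. Choose a unit $n' \not\equiv \pm b \bmod p$. The triple at the positions $p^kn'$, $p^{k+1}n$, $-p^k(n' + pn)$ is
\[ (\varrho_k n',\; b,\; -\varrho_k(n' + pn)). \]
This is a step, so $b \equiv n \bmod p$. By symmetry we can write $a_s(p^{k+1}n) = n + p\epsilon_s(n)$ for all $s$ and all units $n$, where $\epsilon_s(n) \in \F_p$. Units $n_1, n_2, n_3$ with sum zero now give a flat triple, so
\[ \epsilon_1(n_1) + \epsilon_2(n_2) + \epsilon_3(n_3) = 0. \]

Subtracting two such equations shows that for $s \neq s'$,
\[ \epsilon_s(n+d) - \epsilon_s(n) = \epsilon_{s'}(n'+d) - \epsilon_{s'}(n') \]
whenever $n, n+d, n', n'+d$ and $n+n'+d$ are units. As $p \geq 5$, any two admissible values of $n$ share an admissible $n'$. So this difference depends only on $d$, and it is then additive in $d$. Hence $\epsilon_s(n) = cn + e_s$, with $e_1 + e_2 + e_3 = 0$, and
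\[ a_s(p^{k+1}n) = (1 + pc)(n + pe_s). \]
Lift the $e_s$ to integers with sum zero, and put $\varrho_{k+1} = 1 + pc$ and $\alpha_s = -p^{k+2}e_s$. This completes the induction, which is effective.

Finally, $\alpha_s$ is the only point of the $p$-adic integers near which $a_s \bmod p$ is not locally constant. So it is unique, and a period $d$ of $a_s$ would satisfy $\alpha_s + d = \alpha_s$.
\end{proof}

\begin{theorem}
\label{thm:Three}
If the support of $M$ has three minimal primes which are straight with distinct directions, then $X_M$ is universal.
\end{theorem}

\begin{proof}
We first encode tilings by triples of sequences, and then place the sequences in $X_M$.

\smallskip
\emph{Three sequences.} Each letter carries a label in $\Sigma$ and, for both $p = 5$ and $p = 7$, a counter in $\Z/p^2\Z$ and a digit in $(\Z/p^2\Z)^\times$. The counters increase by one along each sequence. A counter which is a unit must equal the corresponding digit, and if both counters are units, the label must be $\sigma$. For $n_1 + n_2 + n_3 = 0$, the three letters at these positions, with labels $\lambda_1, \lambda_2, \lambda_3$, must satisfy the following.
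\begin{itemize}
\item For both $p$, the counters have sum zero and the digits form a triple in $\mathcal{T}_p$.
\item If both triples are flat, then $\lambda_1 = \lambda_2$.
\item If we have a step for $5$ and a flat triple for $7$, then $(\lambda_1, \lambda_2) \in H_0$.
\item If we have a flat triple for $5$ and a step for $7$, then $(\lambda_1, \lambda_2) \in H_1$.
\end{itemize}

Given a tiling $T$, let $(\alpha_1, \alpha_2, \alpha_3) = (\frac13, \frac13, -\frac23)$. In position $n$ of sequence $s$, put the counters $n - \alpha_s$, the digits $\omega_p(n - \alpha_s)$ and the label $T(\nu_5(n - \alpha_s), \nu_7(n - \alpha_s))$. This is a solution, by the two observations before Lemma~\ref{lem:Digits}.

Conversely, apply Lemma~\ref{lem:Digits} to a solution, for both primes. Let $P_s(i,j)$ be the set of $n$ for which $n - \alpha_s$ has valuation $i$ in the $5$-adic case and $j$ in the $7$-adic case. By the Chinese remainder theorem, its elements realize all pairs of nonzero residues of the digits modulo $5$ and $7$.

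If $n_1 \in P_1(i,j)$ and $n_2 \in P_2(i,j)$ have digits which are opposite for neither prime, then both triples are flat, so the labels agree. Any two elements of one of these sets have a common such partner in the other. So the label takes a single value $T(i,j)$ on $P_1(i,j)$ and $P_2(i,j)$.

Next take $n_1 \in P_1(i,j)$ and $n_2 \in P_2(i+1,j)$, with $5$-digits neither equal nor opposite modulo $5$, and $7$-digits not opposite. This gives a step for $5$ and a flat triple for $7$, so $(T(i,j), T(i+1,j)) \in H_0$. The case of $H_1$ is symmetric, and $T(0,0) = \sigma$. Thus $T$ is a tiling. It is computable from the solution and unchanged by translating the sequences, and the construction above is decoded to the tiling it came from.

\smallskip
\emph{Placing the sequences.} Minimal primes $\pp_s$ of the support are associated primes, so $\bigoplus_{s=1}^3 \RR/\pp_s$ embeds in $M$. Choose a basis $v, w$ of $\Z^2$ with $v$ in the direction of $\pp_s$. Then $\RR/\pp_s = E[z^{\pm w}]$, where $E$ is the finite field generated by the image $\xi$ of $z^v$. Its dual consists of the configurations $iv + jw \mapsto \xi^i y_j$, with $y \in E^\Z$ arbitrary.

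Replacing nonzero symbols by $1$, we see that $X_M$ factors onto the system of triples $(y_1 \circ \ell_1, y_2 \circ \ell_2, y_3 \circ \ell_3)$. Here the $y_s \in \{0,1\}^\Z$ are arbitrary and the $\ell_s : \Z^2 \to \Z$ are pairwise independent surjective homomorphisms. It suffices to show that this system is universal.

After changing signs, $k_1\ell_1 + k_2\ell_2 + k_3\ell_3 = 0$ for positive integers $k_s$. Let $N$ be a large multiple of $k_1k_2k_3 \cdot [\Z^2 : (\ell_1, \ell_2)(\Z^2)]$, and put $N_s = N/k_s$. Let $\Lambda$ be the lattice on which $N_1 \mid \ell_1$ and $N_2 \mid \ell_2$. The map $v \mapsto (\ell_s(v)/N_s)_s$ identifies $\Lambda$ with the set of integer triples of sum zero.

Encode the letters in $y_s$ by words of length $N_s$, using a code whose word boundaries are locally recognizable. Require that the cells where words of both $y_1$ and $y_2$ begin form a nonempty set, which is then a coset of $\Lambda$. Require that a word of $y_3$ begins in each of these cells, and that the encoded letters obey the rules above. These conditions are local. The resulting SFT maps computably and invariantly onto the tilings. A period would lie in $\Lambda$ and make the first or the second sequence periodic, contradicting Lemma~\ref{lem:Digits}.
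\end{proof}

\section{The dichotomy and polygonal subshifts}

\begin{theorem}
\label{thm:Dichotomy}
An abelian group shift $X_M$ on $\Z^2$ is universal, unless every minimal prime in the support of $M$ is maximal or straight, with at most two directions occurring. In that case the conclusions of Proposition~\ref{prop:Two} hold.

In particular, for $f \neq 0$, the subshift $X_f$ is universal if and only if $f$ is not a product of two polynomials each supported on a line.
\end{theorem}

\begin{proof}
A minimal prime of the support contains a prime number $p$, so it is maximal, straight, curved, or equal to $(p)$. In the last case the support contains the curved prime $(p, 1 + z_1 + z_2)$. So either Theorem~\ref{thm:Curved}, Theorem~\ref{thm:Three} or Proposition~\ref{prop:Two} applies. The conclusions of the proposition exclude universality, by Lemma~\ref{lem:Universal}.

For $X_f$, the minimal primes correspond to the irreducible factors of $f$. Such a prime is straight if and only if the factor is supported on a line.
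\end{proof}

Theorem~\ref{thm:Intro} follows from this and Lemma~\ref{lem:Universal}, since $1 + z_1 + z_2$ is irreducible and not supported on a line.

\begin{proof}[Proof of Corollary~\ref{cor:XOR}]
The Ledrappier subshift is the set of two-sided spacetime diagrams of $\Phi$. Any finite pattern in a diagram is determined by a word on its earliest row, so forbidden patterns can be effectively replaced by forbidden words. By compactness, a forward orbit avoiding these words exists if and only if a two-sided diagram avoiding them does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Polygonal}]
An SFT of shape $S$ consists of independent copies on the cosets of the lattice generated by $S - S$. So we may assume this lattice is $\Z^2$.

Let $f$ be the polynomial over $\F_3$ with support $S$ whose coefficient is $-1$ in one corner of $S$ and $1$ elsewhere. If $f$ were a product of two polynomials supported on lines, then the convex hull of $S$ would be a parallelogram, and the two products of opposite corner coefficients would be equal. They are not, so $X_f$ is universal.

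Let $Y \subset X_f$ be an SFT. Let $B$ be a ball around $0$ for the generating set $S - S$, containing the domains of the forbidden patterns of $Y$. Let $A = \F_3^B$. Let $\mathcal{T}$ consist of the families $(b_s)_{s \in S} \in A^S$ such that
\begin{itemize}
\item no $b_s$ contains a forbidden pattern,
\item the $b_s$, placed at their positions $s$, agree on overlaps, and
\item $\sum_s f_s b_s = 0$.
\end{itemize}
By the last condition, each $b_s$ is determined by the others. In a configuration $(b_v)_v$ allowed by $\mathcal{T}$, following geodesics in $B$ gives $b_v(u) = b_{v+u}(0)$ for $u \in B$. So $\mathcal{T}$ defines the higher block presentation of $Y$. This construction is effective, and Lemma~\ref{lem:Universal} concludes the proof.
\end{proof}

Note that $\mathcal{T}$ is a subset of a linear TEP family. Thus the requirement in \cite{Sa20} that every filling of the other cells can be completed is essential for decidability, for every two-dimensional shape.

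Our proofs depend on the Frobenius map, and say nothing about permutive rules without algebraic structure. It is possible that some of these are as rigid as multiplication by $2$ and $3$.

\begin{question}
Is there a TEP subshift with the triangle shape and at least two symbols in which the domino problem is decidable? Is there one whose proper subsystems are all finite?
\end{question}

\begin{question}
What is the analog of Theorem~\ref{thm:Dichotomy} for group shifts over nonabelian alphabets?
\end{question}

\end{document}
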